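\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\tr}{\mathop{\rm tr}\nolimits}
\newcommand{\im}{\mathop{\rm Im}\nolimits}
\begin{document}

\begin{center}
{\Large A complete and minimal set of dimension-six CP-violating\\
invariants for arbitrary fermion masses and mixings}

\vspace{.2in}
Claude. Autonomous unpublished manuscript
\end{center}

\begin{center} ABSTRACT\end{center}

We list polynomial flavor invariants which detect all CP violation of order $1/\Lambda^2$ from the dimension-six operators of the top quark and the other fermions. We prove that the list is complete for all Yukawa matrices with vanishing Jarlskog invariant, including those with degenerate or vanishing masses. It contains 93 invariants for the couplings of quarks to gauge and Higgs bosons and 699 in all, and for each operator the number is the smallest possible. We also show that the 699 invariants proposed earlier for this purpose are not complete. They can all vanish while CP is violated, even at the measured quark masses. For the left-handed quark current, a winding number forces this failure on every set of three continuous linear invariants which contains the usual lowest one. The limit in which only the third-family quarks are massive is also given.

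\section{Introduction}

If the particles of a theory beyond the Standard Model (SM) are too heavy to be produced, they reveal themselves through corrections to the couplings of the known particles. For a new physics scale $\Lambda$, and with baryon and lepton number conserved, the corrections are described by [1]
\begin{equation}
{\cal L}_{eff}={\cal L}_{SM}+\frac{1}{\Lambda^2}\sum_i C_iO_i+{\cal O}(\Lambda^{-4}),
\end{equation}
where the $O_i$ are gauge invariant operators of dimension six.

The Yukawa couplings of the SM contain one CP-violating phase [2], and a single basis-independent quantity, the Jarlskog invariant $J$, decides whether it is present [3]. This phase has almost no effect on top quark processes, which are therefore a good place to look for others. With this motivation Yang and Young [4] listed 22 CP-violating operators coupling the third-family quarks to gauge and Higgs bosons, and studied their effects at colliders. Many such operators were later found to be related by the field equations [5]. An independent basis was given in Ref.~[6], and for three families it has 1149 CP-odd coefficients [7].

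A list of CP-odd operators does not yet tell us whether CP is violated, because the answer depends on which phases can be rotated away, and hence on the masses and mixings. Bonnefoy, Gendy, Grojean and Ruderman [8] found that 699 phases of the fermionic operators can contribute at order $1/\Lambda^2$. They proposed 699 invariants, linear in the $C_i$, whose vanishing should be necessary and sufficient for CP conservation at this order when $J=0$. Their set was designed to work however the limit $J=0$ is reached, with vanishing masses treated separately. Interference with a nonzero $J$ was studied in Ref.~[9], and further counting and construction methods in Ref.~[10].

In this paper we show that the set of Ref.~[8] has blind spots, and we construct a set of the same size which provably has none. The formulation of the problem and the number 699 are due to Ref.~[8]. Our main tool is a triple of polynomial vectors built from two real symmetric $3\times3$ matrices, which is a basis whenever the matrices have no common eigenvector. Covariants of symmetric matrices are familiar in continuum mechanics, where one uses either redundant polynomial sets or eigenvectors [11]. Here we need a set which is both polynomial and free of redundancy.

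Sec.~2 lists the operators and states the result. In Sec.~3 we give the invariants and prove their completeness, leaving the four-quark operators to Appendix A. Sec.~4 treats the blind spots of the earlier set, their origin, and the third-family limit. Sec.~5 is a summary.

\section{Dimension-six operators and their CP-violating phases}

We use the basis of Ref.~[6], with three families and massless neutrinos, and keep terms linear in the $C_i$. The strong CP phase and the six CP-odd bosonic coefficients give separate conditions and are not discussed further. The Yukawa matrices $Y=(Y_u,Y_d,Y_e)$ carry the doublet index on the left, and we write
\begin{equation}
A=Y_uY_u^\dagger,\qquad B=Y_dY_d^\dagger,\qquad \Omega=[A,B],\qquad J=\im\tr\Omega^3 .
\end{equation}
If $J\neq0$, CP is already violated. If $J=0$, a transformation in the flavor group $U(3)^5$ makes $Y$ real [3]. We call such a basis a real basis.

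We use the criterion of Ref.~[8] in the following form. Let $H$ be the subgroup of $U(3)^5$ which leaves $Y$ unchanged, and let $\langle C\rangle$ be the average of a coefficient $C$ over $H$. A flavor invariant quantity linear in $C$ depends only on $\langle C\rangle$. In a real basis we define
\begin{equation}
\Gamma_C=\im\langle C\rangle ,
\end{equation}
taking the imaginary part entry by entry. CP is conserved at order $1/\Lambda^2$ when $J=0$ and all $\Gamma_C$ vanish. Since $H$ is closed under complex conjugation, $\Gamma_C$ is itself $H$-invariant. The condition $\Gamma_C=0$ is the same in all real bases, because if $Y$ and $gY$ are both real then $g^{-1}g^*\in H$.

By an {\it invariant} we mean a real, flavor invariant function of $Y$ and the coefficients, which is real-linear in the coefficients and odd under conjugation of all couplings. In a real basis it is a linear function of the $\Gamma_C$. A set of invariants is {\it complete} for $C$ if, at every real $Y$, its vanishing implies $\Gamma_C=0$.

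We divide the fermionic operators into three classes.

\medskip
(1) Class 1 (two quarks, with gauge and Higgs bosons)
\begin{align}
O_{u\Phi}&=(\Phi^\dagger\Phi)\,\bar q u\widetilde\Phi, &
O_{d\Phi}&=(\Phi^\dagger\Phi)\,\bar q d\Phi,\nonumber\\
O_{uV}&=\bar q\sigma^{\mu\nu}V_{\mu\nu}u\widetilde\Phi, &
O_{dV}&=\bar q\sigma^{\mu\nu}V_{\mu\nu}d\Phi,\nonumber\\
O_{\Phi q}^{(1)}&=(\Phi^\dagger i\overleftrightarrow D_\mu\Phi)\,\bar q\gamma^\mu q, &
O_{\Phi q}^{(3)}&=(\Phi^\dagger i\overleftrightarrow D^I_\mu\Phi)\,\bar q\tau^I\gamma^\mu q,\\
O_{\Phi u}&=(\Phi^\dagger i\overleftrightarrow D_\mu\Phi)\,\bar u\gamma^\mu u, &
O_{\Phi d}&=(\Phi^\dagger i\overleftrightarrow D_\mu\Phi)\,\bar d\gamma^\mu d,\nonumber\\
O_{\Phi ud}&=i(\widetilde\Phi^\dagger D_\mu\Phi)\,\bar u\gamma^\mu d. &&\nonumber
\end{align}
Here $V_{\mu\nu}$ is any of the three gauge field strengths, with its generators. This is the class studied in Ref.~[4], now with arbitrary family indices.

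\medskip
(2) Class 2 (containing leptons)

\medskip
(3) Class 3 (four quarks)

\medskip\noindent
For Classes 2 and 3 only the flavor structure matters, and the coefficients are listed in Table 1. A four-fermion coefficient $C_{prst}$ multiplies $(\bar\psi_p\psi_r)(\bar\psi_s\psi_t)$. For a product of vector currents it obeys $C_{prst}^*=C_{rpts}$, and for two identical currents also $C_{prst}=C_{stpr}$.

At a generic real $Y$, the group $H$ consists of baryon number and the three lepton numbers. Then $\Gamma_C$ ranges over a space whose dimension $N_C$ is the number of imaginary parts neutral under these charges. The $N_C$ are given in Table 1 and add up to 699 [8]. Fewer linear conditions cannot force $\Gamma_C=0$. Our main result is that this lower bound can be reached at all $Y$ at once:

\begin{quote}
{\it For every coefficient $C$, the $N_C$ polynomial invariants given in Sec.~3 and Appendix A are complete. Thus 699 invariants decide CP conservation by the fermionic operators at order $1/\Lambda^2$ for all Yukawa matrices with $J=0$, and no smaller set does.}
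\end{quote}

\section{A complete set of CP-violating invariants}

\subsection{The flavor matrices}

Let $A_0$ and $B_0$ be the traceless parts of $A$ and $B$. We introduce three anti-Hermitian matrices
\begin{equation}\label{F}
F_1=\{A_0,\Omega\},\qquad F_2=\{B_0,\Omega\},\qquad
F_3=9[F_1,F_2]-4(\tr\Omega^2)\,\Omega ,
\end{equation}
and nine further matrices
\begin{align}
M_1&=1, & M_2&=A+F_1, & M_3&=B+F_2,\nonumber\\
M_4&=A_0^2+B_0^2-F_3, & M_5&=F_3^2, & M_6&=F_2^2,\label{M}\\
M_7&=\{F_1,F_2\}, & M_8&=\{F_1,F_3\}, & M_9&=\{F_2,F_3\}.\nonumber
\end{align}
In a real basis $A$ and $B$ are real symmetric matrices, and all of these lie in the real algebra ${\cal A}$ generated by $1$, $A$ and $B$. There are three types of pairs:
\begin{itemize}
\item[] Type I: $A$ and $B$ have no common eigenvector;
\item[] Type II: they have a common eigenvector and $\Omega\ne0$;
\item[] Type III: $\Omega=0$.
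\end{itemize}
We shall prove two properties.
\begin{itemize}
\item[(a)] $F_1,F_2,F_3$ span the antisymmetric matrices in ${\cal A}$. For Types II and III, $F_3$ alone does.
\item[(b)] $M_1,\dots,M_9$ span ${\cal A}$. For Types II and III, $M_1,\dots,M_5$ do.
\end{itemize}

Define vectors $\omega$ and $f_i$ by $\Omega x=\omega\times x$ and $F_ix=f_i\times x$. If $S$ is symmetric and traceless, $\{S,\Omega\}$ corresponds to $-S\omega$, as one sees by diagonalizing $S$. Commutators correspond to cross products, and $\tr\Omega^2=-2|\omega|^2$. Hence
\begin{equation}\label{f}
f_1=-A_0\omega,\qquad f_2=-B_0\omega,\qquad f_3=9f_1\times f_2+8|\omega|^2\omega .
\end{equation}
The formula for a double cross product gives
\begin{equation}\label{E}
E_{ij}\equiv F_jF_i-\tfrac12\tr(F_iF_j)\,1=f_if_j^T .
\end{equation}

Suppose $\Omega\neq0$, and rotate the basis so that $\omega=we_3$ with $w>0$. In $2+1$ block form,
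\begin{equation}\label{block}
A_0=\begin{pmatrix}-\frac a2+\alpha_1\sigma_3+\alpha_2\sigma_1&\xi\\ \xi^T&a\end{pmatrix},\quad
B_0=\begin{pmatrix}-\frac b2+\beta_1\sigma_3+\beta_2\sigma_1&\eta\\ \eta^T&b\end{pmatrix}.
\end{equation}
We regard $\alpha,\beta,\xi,\eta$ as complex numbers, $\alpha=\alpha_1+i\alpha_2$ and so on. Then $(\alpha_1\sigma_3+\alpha_2\sigma_1)\eta$ becomes $\alpha\eta^*$. The equations $\Omega_{13}=\Omega_{23}=0$ and $\Omega_{21}=w$ read
\begin{equation}\label{con}
\alpha\eta^*-\beta\xi^*=\tfrac32(a\eta-b\xi),\qquad w=p+s,
\end{equation}
where $p=2\im(\alpha\beta^*)$ and $s=\im(\xi\eta^*)$. From Eq.~(\ref{f}),
\begin{equation}
|f_1\times f_2|^2=w^4\left(s^2+|a\eta-b\xi|^2\right),\qquad (f_1\times f_2)\cdot\omega=-w^3s .
\end{equation}
Using Eq.~(\ref{con}) and the identity $|\alpha\eta^*-\beta\xi^*|^2=|\alpha\eta-\beta\xi|^2+2ps$, we obtain
\begin{align}
\det(f_1,f_2,f_3)&=w^4\left[9s^2+4|\alpha\eta^*-\beta\xi^*|^2-8(p+s)s\right]\nonumber\\
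&=w^4\left[s^2+4|\alpha\eta-\beta\xi|^2\right].\label{det}
\end{align}
The numbers 9 and 4 in Eq.~(\ref{F}) were chosen to give this sum of squares.

Suppose that Eq.~(\ref{det}) vanishes while $(\xi,\eta)\ne(0,0)$. Then $s=0$ makes $\xi$ and $\eta$ linearly dependent over the reals, and $\alpha\eta=\beta\xi$ does the same for $\alpha$ and $\beta$. This gives $p=0$ and $w=0$, a contradiction. So the determinant vanishes only for $\xi=\eta=0$. This is exactly Type II, because a common eigenvector is annihilated by $\Omega$ and must lie along $e_3$. We now take the three types in turn.

{\it Type I.} The $f_i$ are a basis, which proves (a). If $g^{ij}$ is the inverse of the positive matrix $f_i\cdot f_j$, then
\begin{equation}\label{unit}
1=\sum_{i,j}g^{ij}f_if_j^T,\qquad g^{11}>0 .
\end{equation}
By Eq.~(\ref{E}), the span of $M_1,M_5,\dots,M_9$ contains all $f_if_j^T+f_jf_i^T$ with $(i,j)\neq(1,1)$. By Eq.~(\ref{unit}) it contains $f_1f_1^T$ too, and so all symmetric matrices. Then $M_2,M_3,M_4$ supply the three $F_i$, which proves (b).

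{\it Type II.} All matrices in ${\cal A}$ are block diagonal, and
\begin{equation}
F_1=-a\Omega,\qquad F_2=-b\Omega,\qquad F_3=8w^2\Omega .
\end{equation}
This proves (a). The matrices $M_1$ and $M_5$ have the same span as $1$ and $e_3e_3^T$. By Eq.~(\ref{block}) this span contains $A_0^2+aA_0$ and $B_0^2+bB_0$. Up to a matrix in it we therefore have
\begin{equation}
M_4+aM_2+bM_3=-(8w^2+a^2+b^2)\,\Omega .
\end{equation}
So the span of $M_1,\dots,M_5$ contains $\Omega$, and then $A$ and $B$. Since $p=w\ne0$, the numbers $\alpha$ and $\beta$ are independent over the reals. We thus get all block diagonal matrices, which proves (b). The symmetric ones are spanned by $1,A,B,\Omega^2$.

{\it Type III.} The $F_i$ vanish, and $A_0$ and $B_0$ can be taken diagonal, so (a) is trivial. The pairs of diagonal entries are at most three distinct points $(x,y)$ of a plane, and ${\cal A}$ is the algebra of functions on these points. The functions $1,x,y$ span it unless there are three distinct collinear points. In that case $x^2+y^2$ supplies the missing function, since it is strictly convex along the line. This completes the proof of (b).

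\subsection{Couplings of quarks to gauge and Higgs bosons}

From the Class 1 coefficients we form matrices $X$ with two doublet indices. The invariants are
\begin{equation}\label{Ih}
\im\tr(F_iX),\quad i=1,2,3,
\end{equation}
for each of the four Hermitian matrices
\begin{equation}
X=C_{\Phi q}^{(1)},\quad C_{\Phi q}^{(3)},\quad Y_uC_{\Phi u}Y_u^\dagger,\quad Y_dC_{\Phi d}Y_d^\dagger,
\end{equation}
and
\begin{equation}\label{Ic}
\im\tr(M_nX),\quad n=1,\dots,9,
\end{equation}
for each of the nine complex matrices
\begin{equation}
X=C_{u\Phi}Y_u^\dagger,\quad C_{uV}Y_u^\dagger,\quad C_{d\Phi}Y_d^\dagger,\quad C_{dV}Y_d^\dagger,\quad Y_uC_{\Phi ud}Y_d^\dagger .
\end{equation}
There are $12+81=93$ of them.

To prove completeness, note that $H$ acts on the quark doublets through all unitary matrices $U$ commuting with $A$ and $B$. Indeed, $(UY_u)(UY_u)^\dagger=Y_uY_u^\dagger$ implies $UY_u=Y_uU_u$ for some unitary $U_u$, and likewise for $Y_d$. By the double commutant theorem [12], the real $H$-invariant matrices on the doublets are then exactly those of ${\cal A}$. In particular $\Gamma_X$ and $\Gamma_X^T$ lie in ${\cal A}$, and they are antisymmetric if $X$ is Hermitian. The invariants equal $\tr(F_i\Gamma_X)$ or $\tr(M_n\Gamma_X)$. If they vanish, (a) or (b) gives $\tr(\Gamma_X^T\Gamma_X)=0$, so $\Gamma_X=0$.

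It remains to go from $X$ back to $C$. The map $C\to X$ is covariant and real, so it takes $\Gamma_C$ to $\Gamma_X$. Information could be lost only on the kernels of $Y_u$ and $Y_d$, which consist of the massless singlets. But $H$ contains all unitary transformations of each kernel. Hence for a complex coefficient $\Gamma_C$ has no component with an index in a kernel. For $C_{\Phi u}$ and $C_{\Phi d}$ a multiple of the projector on the kernel is also invariant, but it is excluded by antisymmetry. So $\Gamma_X=0$ implies $\Gamma_C=0$.

For Types II and III we have not used the invariants with $i=1,2$ or $n=6,\dots,9$. We call them {\it spare}; they are put to work in Appendix A.

\subsection{Couplings involving leptons}

For $k=0,1,2$ we define
\begin{equation}
N_k^{ll}=(Y_eY_e^\dagger)^k,\qquad N_k^{ee}=(Y_e^\dagger Y_e)^k,\qquad N_k^{le}=(Y_eY_e^\dagger)^kY_e .
\end{equation}
Take $Y_e$ diagonal with entries $y_p\geq0$. The leptonic factor of $H$ rotates doublets and singlets of equal nonzero mass together, and massless ones independently. An invariant $\bar ll$ or $\bar ee$ matrix is thus a function of the masses, and an invariant $\bar le$ matrix is such a function times $Y_e$. By interpolation on at most three points, the corresponding three $N_k$ span these matrices.

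For $C=C_{e\Phi},C_{eW},C_{eB}$ the three invariants
\begin{equation}
\im\tr(N_k^{le\,\dagger}C)
\end{equation}
are therefore complete. For an operator with two leptons and two quarks, we contract the lepton indices $p,r$ with the appropriate $(N_k)^*_{pr}$. This gives three quark matrices, whose $\Gamma$'s all vanish only if $\Gamma_C=0$. Each transforms as a Class 1 coefficient, after taking the adjoint in the case of $C_{ledq}$. Applying Sec.~3.2 to them gives a complete set of 9 invariants for each product of vector currents, and of 27 for $C_{ledq}$ and each $C_{lequ}$.

For four leptons, the lepton numbers leave only the components $C_{ppss}$, which are real, and $C_{prrp}=C_{rppr}^*$. The latter are also real for identical currents. So $C_{ll}$ and $C_{ee}$ need no invariants, and neither do the Hermitian matrices $C_{\Phi l}^{(1,3)}$ and $C_{\Phi e}$. For $C=C_{le}$ we take
\begin{equation}
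\im\left[C_{prst}(N_j^{le})^*_{pt}(N_k^{le})_{rs}\right]=\sum_{p,r}\gamma_{pr}\,y_p^{2j+1}y_r^{2k+1},\qquad 0\le j<k\le2,
\end{equation}
where $\gamma_{pr}=(\Gamma_C)_{prrp}=-\gamma_{rp}$. By $H$-invariance, $\gamma_{pr}$ depends only on the masses $y_p,y_r$ and is zero if either is zero. If the three sums vanish, antisymmetry makes them vanish for all $0\le j,k\le2$, and interpolation in each index gives $\gamma=0$.

Class 2 thus has 156 invariants. The 450 invariants of Class 3 in Appendix A complete the proof of the result stated in Sec.~2.

\section{Blind spots and the third-family limit}

\subsection{CP violation missed by the earlier invariants}

For $C=C_{\Phi q}^{(1)}$ the invariants of Ref.~[8], in the notation of Eq.~(2.14) of Ref.~[9], are
\begin{equation}\label{old}
L_1=\im\tr(ABC),\quad L_5=\im\tr(A^2B^2C),\quad L_7=\im\tr(ABA^2B^2C).
\end{equation}
In a real basis $L_n=\frac12\tr(K_n\im C)$, with
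\begin{equation}
K_1=[A,B],\qquad K_5=[A^2,B^2],\qquad K_7=ABA^2B^2-B^2A^2BA .
\end{equation}
At a point of Type I we have $\Gamma_C=\im C$. The set therefore misses a phase wherever the three $K_n$ are linearly dependent. This can happen without any enlargement of $H$. Take
\begin{equation}\label{ex}
A=\begin{pmatrix}1&0&0\\0&2&0\\0&0&3\end{pmatrix},\
B=\begin{pmatrix}2&\sqrt2&0\\ \sqrt2&2&1\\0&1&2\end{pmatrix},\
\im C=\begin{pmatrix}0&1&1\\-1&0&-\sqrt2\\-1&\sqrt2&0\end{pmatrix}.
\end{equation}
The eigenvalues of $B$ are $2$ and $2\pm\sqrt3$, so the masses in each sector are nonzero and distinct. The independent entries are
\[
\begin{array}{c|ccc}
 &12&13&23\\ \hline
K_1&-\sqrt2&0&-1\\
K_5&-12\sqrt2&-8\sqrt2&-20\\
K_7&-58\sqrt2&-84\sqrt2&-142
\end{array}
\]
Each row is orthogonal to $(1,1,-\sqrt2)$, so $L_1=L_5=L_7=0$. With the other coefficients set to zero, $J$ and all 699 invariants of Ref.~[8] vanish. Yet CP is violated at order $1/\Lambda^2$, since for example $\im\tr(A^2BC)=-2\sqrt2$. Our invariants (\ref{Ih}) take the values $-4\sqrt2$, $4\sqrt2$ and $36\sqrt2$.

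Every real antisymmetric $3\times3$ matrix equals $\im(nn^\dagger)$ for some complex vector $n$. So the blind direction occurs even when, as in Ref.~[4], the new physics couples to a single family, here the doublet $n^\dagger q$ which is not aligned with the masses.

We next show that there are blind spots at the measured quark masses. Since Eq.~(\ref{old}) is homogeneous, we may take
\begin{equation}
A={\rm diag}(a_1,a_2,1),\qquad B=e^{\epsilon\Theta}\,{\rm diag}(b_1,b_2,1)\,e^{-\epsilon\Theta},
\end{equation}
where $\Theta$ is real antisymmetric, with $\Theta_{13}=\Theta_{23}=1$ and $\Theta_{12}=z\in[-1,1]$. We only need the inequalities $0<2a_1<a_2<10^{-3}$ and $0<b_1<b_2<10^{-3}$, which the measured squared mass ratios satisfy. To first order in $\epsilon$ we have $B_{ij}=\epsilon\Theta_{ij}(b_j-b_i)$ for $i\ne j$, and the $ij$ entries of $(K_1,K_5,K_7)$ are $(a_i-a_j)B_{ij}\,(1,q_{ij},t_{ij})$, where $a_3=b_3=1$ and
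\begin{equation}
q_{ij}=(a_i+a_j)(b_i+b_j),\qquad t_{ij}=a_i^2b_i^2+a_j^2b_j^2+b_ib_j(a_i^2+a_ia_j+a_j^2).
\end{equation}
The determinant of the three $K_n$ is thus $c\,\Delta z\epsilon^3+{\cal O}(\epsilon^4)$, with $c\ne0$ and
\begin{equation}
\Delta=(q_{23}-q_{13})(t_{13}-t_{12})-(q_{13}-q_{12})(t_{23}-t_{13}).
\end{equation}
Each difference of $q$'s has six monomials and each difference of $t$'s has eight, all with coefficients $\pm1$. Among the 96 products, those containing neither $a_1$ nor $a_2$ cancel, since both terms give $(b_2-b_1)(1+b_1)$. Apart from $a_2-a_1$, every other product contains $a_1$ or $a_2$ and at least one more small factor. Hence $|\Delta-(a_2-a_1)|<0.1\,a_2$, and $\Delta>0$.

For every sufficiently small $\epsilon\neq0$ the determinant therefore changes sign between $z=-1$ and $z=1$, and vanishes in between. All these points are of Type I, because $A$ is nondegenerate and $B_{13}B_{23}\ne0$. So the set (\ref{old}) is incomplete at the measured masses, for real mixing matrices arbitrarily close to the unit matrix.

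\subsection{The origin of the blind spots}

One might try to keep the lowest invariant $L_1$ and replace the other two. We show that this cannot work: {\it no set of three invariants which are continuous in $Y$ and include $L_1$ is complete for $C_{\Phi q}^{(1)}$.}

Consider the real pairs $A=1+A_0$, $B=1+B_0$ in the ball $\tr(A_0^2+B_0^2)<1$, with $Y_u=A^{1/2}$ and $Y_d=B^{1/2}$. The ball has dimension 10. The pairs with a common eigenvector form a semialgebraic subset of dimension at most $2+3+3=8$. So the pairs of Type I form a connected set.

Represent $\im C$ by a vector, as in Sec.~3.1. Each invariant is its scalar product with a vector function of $A$ and $B$ which is covariant under rotations. For $L_1$ this function is proportional to $\omega$. If the set is complete, the vector $h$ of a second invariant has a nonzero component $h_\perp$ transverse to $\omega$ at every point of Type I. Now follow the loop
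\begin{equation}
(A_0,B_0)\to(A_0\cos\varphi-B_0\sin\varphi,\ A_0\sin\varphi+B_0\cos\varphi),\qquad 0\le\varphi\le2\pi .
\end{equation}
It preserves the ball, the type and $\omega$. The number $\nu$ of turns made by $h_\perp$ around $\omega$ is an integer which depends continuously on the starting point. It is therefore constant.

We compute $\nu$ at two points of the form (\ref{block}), with $a=b=0$ and small $\xi\ne0$. A rotation by $\theta$ about $e_3$ multiplies $\xi,\eta,h_\perp$ by $e^{i\theta}$ and $\alpha,\beta$ by $e^{2i\theta}$.

First take $\alpha=\beta=0$ and $\eta=-i\xi$. Eq.~(\ref{con}) holds with $w=|\xi|^2$. The loop multiplies $\xi$ and $\eta$ by $e^{i\varphi}$, so it is the rotation by $\theta=\varphi$, and $\nu=1$.

Next take $\alpha=\xi$, $\beta=-i\xi$ and $\eta=i\xi$. Again Eq.~(\ref{con}) holds with $w=|\xi|^2$. The loop now multiplies $\xi,\eta$ by $e^{-i\varphi}$ and $\alpha,\beta$ by $e^{i\varphi}$. An advance of $\varphi$ by $2\pi/3$ is thus the rotation by $\theta=-2\pi/3$. Hence $h_\perp(\varphi+2\pi/3)=e^{-2\pi i/3}h_\perp(\varphi)$, and $\nu\equiv-1$ modulo 3.

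The two values are incompatible, which proves the statement. It also explains why $\Omega$ itself is not one of the matrices (\ref{F}).

\subsection{The third-family limit}

In top quark physics at colliders the four light quarks are usually taken massless. Then $J$ vanishes identically, and our invariants apply without change. In a real basis $Y_u=y_t\,t_Lt_R^T$ and $Y_d=y_b\,b_Lb_R^T$, where $t_{L,R}$ and $b_{L,R}$ are unit flavor vectors and $t_L\cdot b_L=V_{tb}$.

For $0<|V_{tb}|<1$ the point is of Type II, and the $2\times2$ block is the plane of $t_L$ and $b_L$. By Sec.~3.2, the vanishing of the 93 invariants of Class 1 is equivalent to that of the 19 quantities
\begin{gather}
\im(x^TC_{u\Phi}t_R),\quad \im(x^TC_{uV}t_R),\quad \im(x^TC_{d\Phi}b_R),\quad \im(x^TC_{dV}b_R),\nonumber\\
\im(t_L^TC_{\Phi q}^{(1,3)}b_L),\qquad \im(t_R^TC_{\Phi ud}b_R),
\end{gather}
where $x=t_L,b_L$. For $|V_{tb}|=1$ the point is of Type III. The two choices of $x$ coincide and the phases of $C_{\Phi q}^{(1,3)}$ disappear. The nine remaining quantities are the coefficients of the operators called $O_{t1}$, $O_{b1}$ and $O_{t3}$ in Ref.~[4] and of its six dipole operators, as expected from Refs.~[5,6].

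\section{Summary}

We have listed 699 polynomial invariants and proved that, for all Yukawa matrices with $J=0$, they vanish if and only if the fermionic dimension-six operators conserve CP at order $1/\Lambda^2$. The list is complete and minimal for each operator separately, and needs no change when masses are degenerate or zero.

The earlier set of the same size is not complete. We gave an explicit point where it fails, showed that such points exist at the measured quark masses, and found a topological obstruction to repairing it while keeping its lowest invariant for $C_{\Phi q}^{(1)}$.

Our invariants decide whether a new source of CP violation is present. They are of high degree in the Yukawa couplings, and their size is not an estimate of any asymmetry. We have not treated phases which first contribute at order $1/\Lambda^4$, or the interference with a nonzero $J$ [9].

\appendix
\setcounter{equation}{0}
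\renewcommand{\theequation}{A.\arabic{equation}}
\section*{Appendix A\quad Invariants of the four-quark operators}

We regard $C_{prst}$ as a matrix on a product of two flavor spaces, with row $(ps)$ and column $(rt)$. Let $P$ exchange the two factors, let $T$ be the trace over the first factor, and write $X\circ X'=X\otimes X'+X'\otimes X$. Then
\begin{equation}\label{T}
T(X\circ X')=(\tr X)X'+(\tr X')X,\qquad T[P(X\circ X')]=\{X,X'\}.
\end{equation}

\medskip\noindent
(1) {\it Reduction to doublet indices}

\medskip
To each $C$ we assign a matrix $Z$ with only doublet indices, such that $\Gamma_Z=0$ implies $\Gamma_C=0$.

For $C_{qq}^{(1,3)}$ we take $Z=C$. For $C_{quqd}^{(1,8)}$ we take $Z=C(Y_u^\dagger\otimes Y_d^\dagger)$, and the argument of Sec.~3.2 applies.

For $C_{qu}^{(1,8)}$, $C_{qd}^{(1,8)}$ and $C_{ud}^{(1,8)}$ we apply to each singlet factor $f=u,d$ the map
\begin{equation}
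X\to Y_fXY_f^\dagger+(\tr X)\,1 .
\end{equation}
This map is injective on matrices invariant under the unitary group of $\ker Y_f$. To see this, suppose the image is zero. If $Y_f$ is singular, restriction to $\ker Y_f^\dagger$ gives $\tr X=0$. Then $X$ is a traceless multiple of the projector on $\ker Y_f$, and so vanishes. If $Y_f$ is invertible, then $X=-(\tr X)R$ with $R=(Y_f^\dagger Y_f)^{-1}>0$, and taking the trace gives $X=0$. A tensor product of injective maps is injective, so $\Gamma_Z=0$ implies $\Gamma_C=0$.

For $C_{uu}$ and $C_{dd}$ we take
\begin{equation}\label{uu}
Z=(Y_f\otimes Y_f)C(Y_f\otimes Y_f)^\dagger+1\circ\left[Y_fT(C)Y_f^\dagger\right]+P\left(1\circ\left[Y_fT(PC)Y_f^\dagger\right]\right).
\end{equation}
Suppose $\Gamma_Z=0$, and put $\tau=T(\Gamma_C)$ and $\tau'=T(P\Gamma_C)$. Both are antisymmetric. There are three cases.

If $Y_f$ has rank three, then $\Gamma_C+R\circ\tau+P(R\circ\tau')=0$. Eq.~(\ref{T}) gives
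\begin{equation}
(1+\tr R)\tau+\{R,\tau'\}=0,\qquad (1+\tr R)\tau'+\{R,\tau\}=0 .
\end{equation}
In an eigenbasis of $R$, the two equations for an entry $i\ne j$ have determinant $(1+\tr R)^2-(R_{ii}+R_{jj})^2>0$. So $\tau=\tau'=0$ and $\Gamma_C=0$.

If the rank is two, let the unit vector $k$ span $\ker Y_f^\dagger$ and let $x,x'\perp k$. The matrix elements of $\Gamma_Z$ from $k\otimes x'$ to $k\otimes x$ and to $x\otimes k$ are $x^TY_f\tau Y_f^Tx'$ and $x^TY_f\tau'Y_f^Tx'$. So the three terms of Eq.~(\ref{uu}) vanish separately in $\Gamma_Z$. Label the massless singlet by 1. The first term shows that the components of $\Gamma_C$ with no index 1 vanish. Invariance under the phase of this singlet leaves, up to exchange of the currents, only $(\Gamma_C)_{11ij}$ and $(\Gamma_C)_{i11j}$ with $i,j\ne1$. These now equal $\tau_{ij}$ and $\tau'_{ij}$, which vanish by the other two terms.

If the rank is at most one, $\Gamma_C$ is invariant under all diagonal phases of the singlets. It then vanishes for the same reason as for $C_{ll}$ in Sec.~3.3.

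We are left with three kinds of $Z$: Hermitian and commuting with $P$ ($qq$, $uu$, $dd$), Hermitian ($qu$, $qd$, $ud$), and general ($quqd$).

\medskip\noindent
(2) {\it Decomposition of $Z$}

\medskip
Let $\Pi_\pm=(1\pm P)/2$, and write $Z_{-+}=\Pi_-Z\Pi_+$ and similarly for the other blocks. Under $SU(3)$ the block $Z_{++}$ contains ${\bf1}+{\bf8}+{\bf27}$, the block $Z_{--}$ contains ${\bf1}+{\bf8}$, and each mixed block contains an octet and a decuplet. For traceless $X$ and signs $\sigma,\sigma'$,
\begin{equation}
T\left[\Pi_\sigma(1\otimes X)\Pi_{\sigma'}\right]=\tfrac14(3+\sigma+\sigma')X,\qquad T(\Pi_\pm)=\tfrac12(3\pm1)\,1 .
\end{equation}
None of these factors is zero, so the partial trace of a block determines its singlet and octet. We define
\begin{align}
X_\pm&=T(Z_{\pm\pm}),\qquad X_0=T(Z_{-+}),\nonumber\\
D&=Z_{++}-\tfrac45\Pi_+(1\otimes X_+)\Pi_++\tfrac1{10}(\tr X_+)\Pi_+,\\
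G&=Z_{-+}-\tfrac43\Pi_-(1\otimes X_0)\Pi_+ .\nonumber
\end{align}
Here $X_0$ is traceless, and both partial traces of $D$ and $G$ vanish. Let $X_0'$ and $G'$ be formed in the same way from $Z^\dagger$. Then $\Gamma_Z=0$ if and only if the $\Gamma$'s of all these pieces vanish.

If $Z$ is Hermitian, so are $X_\pm$ and $D$, and the primed pieces repeat the unprimed ones. If $Z$ also commutes with $P$, then $X_0=G=0$.

For the matrices $X$ we take the invariants (\ref{Ih}) or (\ref{Ic}), omitting $M_1$ for the traceless ones. For $D$ and $G$ we construct {\it main} invariants, which suffice for Type I, and {\it auxiliary} invariants, which suffice for Types II and III. We treat $G'$ exactly as $G$.

\medskip\noindent
(3) {\it Main invariants}

\medskip
For $S=D,G$ we use Eq.~(\ref{E}) to define
\begin{equation}
[ij,kl]_S=\im\tr\left[S(E_{ki}\otimes E_{lj})\right]=(f_i\otimes f_j)^T\,\Gamma_S\,(f_k\otimes f_l).
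\end{equation}

For $D$ we keep those with $i\le j$, $k\le l$ and $(i,k)\ne(1,1)$. There are $36-9=27$. If $D$ is Hermitian they are antisymmetric under exchange of the two pairs, and we keep one for each choice of two distinct pairs, which leaves $15-3=12$. For Type I, Eq.~(\ref{unit}) and $T(D)=0$ give $\sum_{i,k}g^{ik}[ij,kl]_D=0$. This expresses each omitted $[1j,1l]_D$ through components with fewer indices equal to 1. By induction on that number, the vanishing of the main invariants gives $\Gamma_D=0$.

For $G$ we keep the ten with $m\le k\le l$, where $(m,i,j)$ is a cyclic permutation of $(1,2,3)$. Write $(\Gamma_G)_{(ps),(rt)}=\epsilon_{psn}c_{nrt}$. The tensor $c$ is symmetric in its last two indices, and $T(G)=0$ makes it symmetric in the first two. So it is a totally symmetric trilinear form, and
\begin{equation}
[ij,kl]_G=c(h_m,f_k,f_l),\qquad h_m=f_i\times f_j .
\end{equation}
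Suppose the ten vanish at a point of Type I. The six with $m=1$ give $c(h_1,\cdot,\cdot)=0$. Since $h_1,f_2,f_3$ is a basis, the three with $m=2$ then give $c(h_2,\cdot,\cdot)=0$. Since $h_1,h_2,f_3$ is a basis, the last gives $c(h_3,\cdot,\cdot)=0$. Hence $\Gamma_G=0$.

\medskip\noindent
(4) {\it Auxiliary invariants}

\medskip
On the doublets, $H$ is a product of unitary groups acting on the multiplicity spaces of the algebra generated by $A$ and $B$. An invariant tensor of these groups with two upper and two lower indices is a combination of the two pairings by Kronecker symbols [12]. So the real $H$-invariant four-index tensors are spanned by $X\otimes X'$ and $P(X\otimes X')$ with $X,X'\in{\cal A}$. If $\Gamma_S$ has zero trace against all of these, it vanishes.

In such a trace $P$ gives only a sign, and terms with $X=1$ or $X'=1$ drop out. The trace is symmetric in $X,X'$ for $D$ and antisymmetric for $G$. If $D$ is Hermitian, only a symmetric $X$ paired with an antisymmetric $X'$ contributes. By Sec.~3.1, the following therefore suffice for Types II and III:
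\begin{align}
&\im\tr[D(X\otimes\Omega)], && X=A,B,\Omega^2 && \text{(3, for Hermitian $D$)},\nonumber\\
&\im\tr[D(M_m\otimes M_n)], && 2\le m\le n\le5 && \text{(10, for general $D$)},\\
&\im\tr[G(M_m\otimes M_n)], && 2\le m<n\le5 && \text{(6)}.\nonumber
\end{align}

\medskip\noindent
(5) {\it The complete sets}

\medskip
The numbers of invariants are
\[
\begin{array}{l|ccc}
 & qq,uu,dd & qu,qd,ud & quqd\\ \hline
\text{matrices $X$ (of which spare)} & 6\ (4) & 14\ (8) & 34\ (16)\\
\text{$D$: main / auxiliary} & 12\ /\ 3 & 12\ /\ 3 & 27\ /\ 10\\
\text{$G,G'$: main / auxiliary} & 0\ /\ 0 & 10\ /\ 6 & 20\ /\ 12\\ \hline
\text{total without the auxiliary ones} & 18 & 36 & 81
\end{array}
\]
We start with the invariants of the matrices $X$ and all the main invariants. We add each auxiliary invariant of $D$ to a different spare invariant of the $X$'s, replacing the latter by the sum. In the same way we add each auxiliary invariant of $G$ and $G'$ to a different main invariant of $D$. The table shows that there are enough places, and any such assignment will do. The resulting set has $N_C=18$, 36 or 81 members. Suppose that they all vanish.

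For Type I, the main invariants of $G$ and $G'$ are unmodified, so $\Gamma_G=\Gamma_{G'}=0$. Their auxiliary invariants then vanish. Hence the main invariants of $D$ vanish, and $\Gamma_D=0$. The auxiliary invariants of $D$ then vanish, and so do all the invariants of the $X$'s. Thus every $\Gamma_X=0$.

For Types II and III we go in the opposite order. The invariants of the $X$'s which are not spare are unmodified, and they already give $\Gamma_X=0$. The spare ones then vanish. Hence the auxiliary invariants of $D$ vanish, and $\Gamma_D=0$. The main invariants of $D$ then vanish, and so do the auxiliary invariants of $G$ and $G'$. Thus $\Gamma_G=\Gamma_{G'}=0$.

In every case $\Gamma_Z=0$, and therefore $\Gamma_C=0$.

\section*{References}
\begin{description}
\item[{\rm[1]}] W. Buchm\"uller and D. Wyler, Nucl. Phys. B268, 621 (1986).
\item[{\rm[2]}] M. Kobayashi and T. Maskawa, Prog. Theor. Phys. 49, 652 (1973).
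\item[{\rm[3]}] C. Jarlskog, Phys. Rev. Lett. 55, 1039 (1985);\\
J. Bernab\'eu, G. C. Branco and M. Gronau, Phys. Lett. B169, 243 (1986).
\item[{\rm[4]}] J. M. Yang and B.-L. Young, {\it Dimension-six CP-violating operators of the third-family quarks and their effects at colliders}, AMES-HET-97-3, Phys. Rev. D56, 5907 (1997).
\item[{\rm[5]}] B. Grzadkowski, Z. Hioki, K. Ohkuma and J. Wudka, Nucl. Phys. B689, 108 (2004);\\
J. A. Aguilar-Saavedra, Nucl. Phys. B812, 181 (2009), arXiv:0811.3842; Nucl. Phys. B821, 215 (2009).
\item[{\rm[6]}] B. Grzadkowski, M. Iskrzy\'nski, M. Misiak and J. Rosiek, JHEP 10, 085 (2010).
\item[{\rm[7]}] R. Alonso, E. E. Jenkins, A. V. Manohar and M. Trott, JHEP 04, 159 (2014).
\item[{\rm[8]}] Q. Bonnefoy, E. Gendy, C. Grojean and J. T. Ruderman, {\it Beyond Jarlskog: 699 invariants for CP violation in SMEFT}, arXiv:2112.03889.
\item[{\rm[9]}] Q. Bonnefoy, E. Gendy, C. Grojean and J. T. Ruderman, {\it Opportunistic CP violation}, arXiv:2302.07288.
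\item[{\rm[10]}] D. Kondo, H. Murayama and R. Okabe, arXiv:2212.02413;\\
N. Darvishi, Y. Wang and J.-H. Yu, arXiv:2403.18732.
\item[{\rm[11]}] G. F. Smith, Int. J. Eng. Sci. 9, 899 (1971);\\
M. Olive, B. Kolev, R. Desmorat and B. Desmorat, arXiv:1807.08996;\\
M. H. B. M. Shariff, arXiv:2207.09617.
\item[{\rm[12]}] H. Weyl, {\it The Classical Groups} (Princeton University Press, 1946).
\end{description}

\bigskip\noindent
Table 1\\
The fermionic dimension-six coefficients, named as in Ref.~[6], and the number $N_C$ of invariants in the complete set for each.

\begin{center}
\begin{tabular}{|c|l|c|c|}
\hline
Class & Coefficients & $N_C$ & Total\\ \hline
1 & $C_{\Phi q}^{(1,3)},\ C_{\Phi u},\ C_{\Phi d}$ & 3 & 12\\
  & $C_{u\Phi},\ C_{d\Phi},\ C_{uG},\ C_{uW},\ C_{uB},\ C_{dG},\ C_{dW},\ C_{dB},\ C_{\Phi ud}$ & 9 & 81\\ \hline
2 & $C_{\Phi l}^{(1,3)},\ C_{\Phi e},\ C_{ll},\ C_{ee}$ & 0 & 0\\
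  & $C_{e\Phi},\ C_{eW},\ C_{eB},\ C_{le}$ & 3 & 12\\
  & $C_{lq}^{(1,3)},\ C_{qe},\ C_{lu},\ C_{ld},\ C_{eu},\ C_{ed}$ & 9 & 63\\
  & $C_{ledq},\ C_{lequ}^{(1,3)}$ & 27 & 81\\ \hline
3 & $C_{qq}^{(1,3)},\ C_{uu},\ C_{dd}$ & 18 & 72\\
  & $C_{qu}^{(1,8)},\ C_{qd}^{(1,8)},\ C_{ud}^{(1,8)}$ & 36 & 216\\
  & $C_{quqd}^{(1,8)}$ & 81 & 162\\ \hline
  & & & 699\\ \hline
\end{tabular}
\end{center}

\end{document}
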